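\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{indentfirst}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\title{A geodesically complete vacuum black hole\\ in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We ask whether a black hole must contain a singularity when the vacuum Einstein equations hold everywhere but no causality condition is imposed. We show that it need not. More precisely, we construct a real-analytic, Ricci-flat, $4$-dimensional spacetime which contains a rotating black hole, with a regular spherical event horizon and acausal closed trapped surfaces, and in which every timelike, null and spacelike geodesic is complete. In particular, there are vacuum initial data satisfying the hypotheses of Penrose's singularity theorem whose maximal Cauchy development has a geodesically complete vacuum extension. The spacetime has closed timelike curves and is not asymptotically flat.
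\end{abstract}

\section{Introduction}

A theorem of M.T. Anderson \cite{anderson} states that {\em a geodesically complete, chronological, stationary vacuum spacetime of dimension $4$ is flat}. It gives a precise form to an expectation of R. Geroch, that gravitational attraction should leave very little room for complete solutions of the Einstein equations. I.P. Costa e Silva, J.L. Flores and J. Herrera \cite{CFH} pursued this idea for gravitational waves. They proved that complete, strongly causal vacuum spacetimes of dimension $4$ with a parallel null field and a transversal Killing field are covered by plane waves. H. Cairo has since replaced the Killing hypothesis by transversal completeness \cite{cairo2}, and has shown, by disproving the Ehlers--Kundt conjecture, that the causal hypothesis cannot be dropped \cite{cairo1}. For these waves, therefore, the rigidity comes from causality.

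The same issue arises for gravitational collapse, which is where Geroch's expectation came from. Recall that a {\em closed trapped surface} is a compact spacelike surface without boundary both of whose future null expansions are negative. Such a surface forces geodesic incompleteness in a vacuum spacetime with a non-compact Cauchy hypersurface, by Penrose's theorem \cite{penrose}. It also does so in a chronological vacuum spacetime satisfying the generic condition, by the Hawking--Penrose theorem \cite{HP}. Whether a failure of causality could take the place of the singularity is an old question (see \cite[Section 8.2]{HE} and \cite{minguzzi,newman,senovilla}). The complete waves of \cite{cairo1} do not bear on it, since a causal Killing field excludes closed trapped surfaces \cite{MS}.

The Kerr black hole shows what is at stake. The incompleteness which Penrose's theorem detects in it is accounted for by geodesics crossing a smooth Cauchy horizon. The ring singularity lies beyond that horizon, in a region with closed timelike curves, and neither theorem predicts it (compare \cite{kerr}). One might still suspect that the vacuum equations, which are far more restrictive than an energy condition, always produce something like the ring.

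\begin{question}\label{quest}
Is every Ricci-flat $4$-dimensional spacetime with a closed trapped surface geodesically incomplete? Is this true at least when the surface lies inside a stationary black hole with a regular spherical horizon?
\end{question}

Our purpose is to answer both parts in the negative.

\begin{theorem}\label{main}
There exists a simply connected, real-analytic, $4$-dimensional spacetime $(M,g)$, with an isometric action of $\R\times U(1)$, such that:
\begin{itemize}
\item[i)] $(M,g)$ is Ricci-flat;
\item[ii)] every timelike, null and spacelike geodesic of $(M,g)$ is complete;
\item[iii)] $M$ contains a bifurcate Killing horizon whose bifurcation surface is a $2$-sphere with non-zero Komar angular momentum. It is adjacent to an open region ${\cal E}$ with timelike orbits and to an open region ${\cal B}$ with $J^+({\cal B})\cap{\cal E}=\emptyset$, and the common boundary of these regions lies in the event horizon $\partial I^-({\cal E})$;
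\item[iv)] ${\cal B}$ contains a spacelike hypersurface $\Sigma\cong\R\times S^2$, closed and acausal in $M$, which is foliated by trapped spheres.
\end{itemize}
\end{theorem}

In terms of the initial value problem, the proof gives the following.

\begin{corollary}\label{cor}
There is a complete vacuum initial data set on $\R\times S^2$, containing closed trapped surfaces, whose maximal globally hyperbolic development admits a geodesically complete Ricci-flat extension.
\end{corollary}

The limitations of the example should be stated at once. It is not asymptotically flat: the black hole lies in an expanding ``bubble of nothing'', and ${\cal E}$ is also bounded by two non-compact acceleration horizons. There are closed timelike curves in the far part of ${\cal E}$, although none passes through ${\cal B}$. As in the Kerr spacetime, the generic condition fails along the horizon generators. We make no claim of stability.

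Several earlier constructions are related to Theorem \ref{main}. The closest in aim is due to R.P.A.C. Newman \cite{newman}, who found a singularity-free, chronology-violating spacetime with a closed trapped surface. His example is not a vacuum solution, and its trapped surface is not achronal. Regular black holes of Bardeen type also need matter, and they violate the strong energy condition (see \cite{senovilla}). In vacuum, the Taub--NUT metric has no curvature singularity, but one must either accept incomplete geodesics \cite[Section 5.8]{HE} or keep a Misner string, along which the metric is not regular \cite{CGG}. The curvature of the Kerr--Levi-Civita metric has recently been found to stay finite at the location of the Kerr ring \cite{KLC} (see also \cite{siahaan}), and the study of its geodesics is left open in \cite{KLC}. We know of no earlier proof of completeness for a smooth vacuum black hole with a spherical horizon in dimension $4$.

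Locally, our metrics belong to the double-Kerr family of Kramer and Neugebauer \cite{KN}, with the roles of axes and horizons exchanged. This exchange was used to place black holes in bubbles by Horowitz and Maeda \cite{HM}, who already noted that it produces closed timelike curves in the double-Kerr case, and later in \cite{AEV,astorino}. We describe the metric by a version of Neugebauer's polynomial method \cite{neugebauer}, and extend it in the way that Boyer and Lindquist \cite{BL} and Carter \cite{carter} extended the Kerr metric. Two ingredients are new. The first is a choice of parameters for which ring singularities are absent on {\em both} sides of the black hole while all axes are regular. The second is a proof of completeness which does not require the geodesic equations to separate. It rests on an analogue of Carter's constant which is not conserved, but cannot blow up in finite affine parameter.

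The rest of the paper has three parts. Section \ref{sec:prel} recalls the reduced vacuum equations and describes the orbit space. In Section \ref{sec:metric} we define the metric and establish its regularity and growth. In Section \ref{sec:proof} we assemble $M$ and prove Theorem \ref{main} and Corollary \ref{cor}.

\section{Preliminaries on metrics with two Killing fields}\label{sec:prel}

We consider metrics of the form
\begin{equation}\label{metric}
g=G_{ij}\,d\theta^id\theta^j+\Lambda\Big(\frac{ds^2}{4s}+dz^2\Big),\qquad \det G=-s,
\end{equation}
where the symmetric $2\times2$ matrix $G$ and the function $\Lambda$ depend only on $(s,z)$. For $s>0$, $\sqrt s$ and $z$ are Weyl's coordinates. For $s<0$, one has the form used for cylindrical waves. We identify $\R^2$ with the span of the Killing fields $\partial_1,\partial_2$, and write $f=G_{11}$ and $\omega=G_{12}/f$. The following reduction is classical (see \cite{ernst} and \cite[Chapters 19 and 22]{exact}).

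\begin{proposition}\label{prop:ernst}
Suppose that $s<0$ and $f\Lambda\neq0$, and put $\varrho=\sqrt{-s}$, $u=z+\varrho$, $v=z-\varrho$. Then \eqref{metric} is Ricci-flat if and only if there is locally a real function $\psi$ such that, with $E=f+i\psi$,
\begin{gather}
f^2\omega_u=-\varrho\psi_u,\qquad f^2\omega_v=\varrho\psi_v,\label{twist}\\
f\big[(\varrho E_u)_v+(\varrho E_v)_u\big]=2\varrho E_uE_v,\label{ernst}\\
f^2(\log|f\Lambda|)_u=\varrho|E_u|^2,\qquad f^2(\log|f\Lambda|)_v=-\varrho|E_v|^2.\label{conf}
\end{gather}
\end{proposition}

On a horizon, the next lemma contains the familiar constancy of the angular velocity and the surface gravity.

\begin{lemma}\label{lem:rod}
Let $f,\omega,\Lambda$ be analytic in $(s,z)$ near a point of $\{s=0\}$, with $f\Lambda\ne0$, and let \eqref{metric} be Ricci-flat where $s\neq0$. Then $\omega$ and $f\Lambda$ are constant along $\{s=0\}$, and there
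\begin{equation}\label{normalder}
(\log|f\Lambda|)_s=-\frac{f_z^2+\psi_z^2}{4f^2},\qquad \psi_z=2f^2\omega_s.
\end{equation}
\end{lemma}
\begin{proof}
We have $\partial_u=\frac12\partial_z-\varrho\partial_s$ and $\partial_v=\frac12\partial_z+\varrho\partial_s$. Thus \eqref{twist} reads $\psi_z=2f^2\omega_s$, $2s\psi_s=-f^2\omega_z$, and \eqref{conf} reads
\[
f^2(\log|f\Lambda|)_s=s|E_s|^2-\tfrac14|E_z|^2,\qquad f^2(\log|f\Lambda|)_z=2s\Re(E_z\bar E_s).
\]
The first of these shows that $s\psi_s^2=f^4\omega_z^2/(4s)$ is bounded. Hence $\omega_z=0$ on $\{s=0\}$ and $\psi_s$ is analytic. Now let $s\to0$.
\end{proof}

We fix once and for all real parameters $a,c$ and put $b=\sqrt{a^2-1}$, where
\begin{equation}\label{param}
a\geq2,\qquad \frac1{b^2}\leq c<\frac1a .
\end{equation}
For instance, $a=2$ and $c=1/3$ will do. The upper bound on $c$ will exclude singularities, and the lower bound will give trapped spheres. Let $d=\sqrt{1-c^2}$, $\gamma=c+id$ and
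\[
(\alpha_1,\dots,\alpha_4)=(-a,-1,1,a),\qquad(\gamma_1,\dots,\gamma_4)=(1,-\bar\gamma,\gamma,-1).
\]

The orbit space will be a domain in the real algebraic surface
\[
{\cal S}=\{(s,z,R_1,\dots,R_4)\in\R^6:\ R_j^2=s+(z-\alpha_j)^2,\ j=1,\dots,4\}.
\]
Define functions $x,y,X,Y$ on ${\cal S}$ by
\[
R_2=x+y,\quad R_3=x-y,\quad R_1=a(X+Y),\quad R_4=a(X-Y).
\]
Then $z=xy=aXY$ and $s=(x^2-1)(1-y^2)=a^2(X^2-1)(1-Y^2)$, and also
\begin{equation}\label{roots}
R_{1,4}^2=(x\pm ay)^2+b^2(1-y^2),\qquad R_{2,3}^2=(X\pm aY)^2+b^2(X^2-1).
\end{equation}
Let $I=\{1\}\times[-1/a,1/a]$, and let $D=D_0\cup D_+\cup D_-\subset{\cal S}$, where
\begin{align*}
D_0&=\{|x|<a,\ |y|\leq1,\ R_1>0,\ R_4>0\},\\
D_\pm&=\{X\geq1,\ (X,Y)\notin I,\ \pm R_2>0,\ \pm R_3>0\}.
\end{align*}
By \eqref{roots}, $(x,y)$ maps $D_0$ bijectively onto a rectangle, $(X,Y)$ maps $D_\pm$ bijectively onto a half-plane minus $I$, and the inverse maps are analytic. On $D_\pm$ we have $|x|\geq\max(X,a|Y|)$, and at points of $D_0$ with $|x|\geq1$ we have $s\geq0$ and hence $X\geq1$. It follows that
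\[
D_0=D\cap\{|x|<a\},\qquad D_\pm=D\cap\{\pm x>1\}.
\]
So $D$ is a connected analytic surface with boundary, covered by three charts. It is preserved by the reflection
\[
\iota(s,z,R_1,R_2,R_3,R_4)=(s,-z,R_4,R_3,R_2,R_1).
\]

The zero set of $s$ in $D$ consists of the following curves.
\begin{itemize}
\item[(a)] Two {\em axes}, which form $\partial D$. They are the line
\begin{equation}\label{axis}
s=0,\quad(R_1,\dots,R_4)=(a+z,\,z+1,\,z-1,\,a-z),\quad z\in\R,
\end{equation}
and its image under $\iota$. They appear as $y=\pm1$ in $D_0$ and as $X=1$ in $D_\pm$.
\item[(b)] Six disjoint {\em horizons}. They are the segments $x=\pm1$ in $D_0$, which join the two axes, and the half-lines $Y=\pm1$ in each of $D_+$ and $D_-$, which start on an axis.
\end{itemize}
The horizons cut $D$ into seven simply connected {\em regions}. The region $|x|<1$ will give the interior of the black hole, and $D_+\cap\{|Y|<1\}$ its exterior. The region $D_-\cap\{|Y|<1\}$ is the counterpart of the part of the Kerr spacetime which contains the ring.

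We close this section with some notation. In statements which apply to each of the three charts, $(x_1,x_2,L)$ stands for $(x,y,1)$ on $D_0$ and for $(X,Y,a)$ on $D_\pm$, and $\vartheta^2=1+x_1^2+x_2^2$. Then \eqref{metric} becomes
\begin{equation}\label{metric2}
g=G_{ij}\,d\theta^id\theta^j+\Omega\Big(\frac{dx_1^2}{x_1^2-1}+\frac{dx_2^2}{1-x_2^2}\Big),\qquad\Omega=L^2(x_1^2-x_2^2)\Lambda .
\end{equation}
The letter $C$ denotes positive constants. A bar over a polynomial conjugates its coefficients.

\section{From an interpolation problem to a vacuum metric}\label{sec:metric}

Fix a point of $D$, let $w$ be an auxiliary variable, and put $t=w-z$ and $S_j=\gamma_jR_j$. To a pair $(N,P)$ of complex polynomials in $w$ we associate $Q=N+tP$. We call the pair {\em admissible} if
\begin{equation}\label{adm}
Q(\alpha_j)=S_jP(\alpha_j),\qquad j=1,\dots,4.
\end{equation}
On pairs of degree at most $1$ this is a $4\times4$ linear system. After column operations, its determinant is
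\[
\det\big(1,\ \alpha_j,\ S_j,\ \alpha_jS_j-\alpha_j^2\big)_{j=1,\dots,4}=:-4a\Delta .
\]
To compute it, set
\[
\mu=X+aY,\quad\nu=X-aY,\quad\beta=\tfrac12b^2(X+1),\quad A=\mu+\bar\gamma R_2,\quad B=\nu+\gamma R_3 .
\]
The four numbers $S_j-(aY-X\alpha_j)$ are $0,-A,B,0$. Modulo the first two columns, the last two are therefore $(0,-A,B,0)$ and $(0,A+2\beta,B+2\beta,0)$, and we get
\begin{equation}\label{Delta}
\Delta=AB+\beta(A+B)=(A+\beta)(B+\beta)-\beta^2 .
\end{equation}
In particular $\Delta\circ\iota=\bar\Delta$. On the axis \eqref{axis} and on the horizons $x=\pm1$ we have $X=1$, and respectively
\begin{align}
AB&=-2id(1-z^2),&\Delta&=2b^2(1+cz)-2id(a^2-z^2),\label{onaxis}\\
AB&=2(1\pm c)(1-z^2),&\Delta&=2(1\pm c)(a^2-z^2)\mp2ib^2d\,z.\label{onhor}
\end{align}

Zeros of $\Delta$ are what produce ring singularities in the double-Kerr family. The next lemma is thus the key to the construction.

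\begin{lemma}\label{lem:Delta}
$\Delta$ has no zeros on $D$, and $|\Delta|\geq(X^2+Y^2)/C$ on $D_\pm$.
\end{lemma}
\begin{proof}
On the axes $\Delta\neq0$ by \eqref{onaxis}, because $ca<1$. Suppose that $\Delta=0$ at a point with $s<0$, and take a non-zero admissible pair of degree at most $1$. The polynomial
\[
Q\bar Q-(t^2+s)P\bar P=N\bar N+t(N\bar P+\bar NP)-sP\bar P
\]
has degree at most $3$ and vanishes at the four $\alpha_j$, so it is zero. Since $t^2+s<0$ for real $w$ near $z$, this forces $Q=P=0$, a contradiction.

All the remaining points have $|x|\geq1$, and so $X\geq1$ and $R_2R_3\geq0$. Replacing $\gamma$ by $-\gamma$ if necessary, we may assume that $R_2,R_3\geq0$, provided that we use only $|c|<1/a$ and $d\neq0$. By \eqref{roots},
\[
R_2=\sqrt{\mu^2+\delta^2},\qquad R_3=\sqrt{\nu^2+\delta^2},\qquad\delta=b\sqrt{X^2-1}.
\]
We now regard \eqref{Delta} as a function of four independent variables $(\mu,\nu,\delta,\beta)$ on the closed cone
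\[
X:=\tfrac12(\mu+\nu)\geq0,\qquad0\leq\delta\leq bX,\qquad\tfrac12b^2X\leq\beta\leq b^2X,
\]
which contains all the values that actually occur. This function is continuous and homogeneous of degree $2$. Both assertions will follow if it vanishes only at the vertex.

If $X=0$ and $\mu\ne0$, then $\Delta=AB\neq0$, since $A$ and $B$ are not real. Let $X>0$, and suppose that
\[
\Im\Delta=d\big[(\mu+\beta)R_3-(\nu+\beta)R_2\big]=0 .
\]
Then $(\mu+\beta,\nu+\beta)=\lambda(R_2,R_3)$ for some $\lambda>0$, and $\Delta=|\lambda+\gamma|^2R_2R_3-\beta^2$.

If $\mu=\nu$, then $R_2=R_3\leq aX$. Hence $(\lambda+c)R_2=\beta+X+cR_2>\beta$, and $\Delta>0$.

If $\mu\neq\nu$, then
\[
(w+\beta)^2-\lambda^2(w^2+\delta^2)=(1-\lambda^2)(w-\mu)(w-\nu),
\]
because both sides vanish at $\mu$ and $\nu$ and have the same quadratic term. The linear terms give $\lambda^2=1+\beta/X\leq a^2$. Setting $w=-\beta$ gives $(\lambda^2-1)R_2R_3=\beta^2+\delta^2>0$. Therefore
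\[
\Delta=\delta^2+2(1+c\lambda)R_2R_3>0 .\qedhere
\]
\end{proof}

By Lemma \ref{lem:Delta}, an admissible pair of degree at most $2$ is determined by its two coefficients of $w^2$, and these can be prescribed freely. So there are unique admissible pairs
\begin{align*}
\Phi&=(N_1,P_1)=(w^2+mw+\cdots,\ ew+\cdots),\\
\Psi&=(N_2,P_2)=(nw+\cdots,\ w^2+lw+\cdots),
\end{align*}
and their coefficients are analytic on $D$. We define
\begin{equation}\label{def}
\begin{gathered}
E=1+2e,\qquad f=\Re E,\qquad k=2\Im m,\\
G=\begin{pmatrix}f&k\\k&2\Re n-s\end{pmatrix},\qquad\Lambda=\frac{|\Delta|^2}{R_1R_2R_3R_4}.
\end{gathered}
\end{equation}
The function $\Omega$ in \eqref{metric2} equals $|\Delta|^2/(R_1R_4)$ on $D_0$ and $|\Delta|^2/(R_2R_3)$ on $D_\pm$. It is therefore positive and analytic on each chart.

Let $P$ be the linear polynomial with $P(-1)=b^2B$ and $P(1)=-b^2A$, and let $Q=(aY-Xw)P+AB(w^2-a^2)$. These satisfy \eqref{adm}, and the corresponding pair is $\Delta\Phi$. Hence
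\begin{equation}\label{E}
E=1-\frac{b^2(A+B)}{\Delta},\qquad\text{and}\quad E=\frac{AB}{\Delta}\ \text{ where }X=1 .
\end{equation}

As mentioned in the Introduction, the following result is known in other notation \cite{KN}. We include a proof so that our formulas can be checked directly.

\begin{theorem}\label{thm:vacuum}
With the definitions \eqref{def}, $\det G=-s$, and the metric \eqref{metric2} is Ricci-flat wherever $s\neq0$.
\end{theorem}
\begin{proof}
Consider the antilinear map ${\cal J}(N,P)=(s\bar P-t\bar N,\bar N+t\bar P)$. It sends $(Q,P)$ to $((t^2+s)\bar P,\bar Q)$, so it preserves admissibility, and ${\cal J}^2=t^2+s$. The pairs ${\cal J}\Phi+t\Phi$ and ${\cal J}\Psi-t\Psi$ have degree at most $2$. Their leading coefficients show that
\[
{\cal J}\Phi=(ik-t)\Phi+f\Psi,\qquad{\cal J}\Psi=-G_{22}\Phi+(t-2i\Im l)\Psi .
\]
The coefficient of $\Phi$ in ${\cal J}^2\Phi$ is thus $t^2+k^2-fG_{22}$, which proves that $\det G=-s$.

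Let ${\cal F}(w)$ be the matrix with columns $\Phi,\Psi$. Its determinant $\Pi=Q_1P_2-Q_2P_1$ is a monic quartic vanishing at each $\alpha_j$, so $\Pi=\prod_j(w-\alpha_j)$. Write $Q,P$ for $Q_1,P_1$. The formula for ${\cal J}\Phi$ gives
\begin{equation}\label{rel}
\begin{gathered}
fQ_2=(t^2+s)\bar P+(t-ik)Q,\qquad fP_2=\bar Q+(t-ik)P,\\
f\Pi=Q\bar Q-(t^2+s)P\bar P .
\end{gathered}
\end{equation}

By analyticity, it suffices to verify \eqref{twist}--\eqref{conf} on a small open set where $s<0$ and $fR_1R_2R_3R_4\neq0$. There $t^2+s=(w-u)(w-v)$ and $\partial_uS_j=-S_j/(2(\alpha_j-u))$. We compute only $u$-derivatives, taken at fixed $w$. The $v$-derivatives are obtained by changing the sign of $\varrho$.

Differentiating \eqref{adm}, we see that the polynomials $\tilde Q=(w-u)Q_u$ and $\tilde P=(w-u)P_u-P/2$ again satisfy \eqref{adm}. Since $\tilde Q-t\tilde P=(w-u)\partial_uN_1+\varrho P/2$, the corresponding pair is $m_u\Phi+e_u\Psi$. From now on, evaluate the polynomials at $w=u$, where $t=\varrho$ and $f\Pi=|Q|^2\neq0$. We obtain $m_uQ+e_uQ_2=0$ and $m_uP+e_uP_2=-P/2$. By \eqref{rel},
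\begin{equation}\label{Eu}
E_u=-f\,\frac P{\bar Q},\qquad2m_u=\Big(i\omega-\frac\varrho f\Big)E_u,\qquad2m_v=\Big(i\omega+\frac\varrho f\Big)E_v .
\end{equation}
The imaginary parts of the last two equations are \eqref{twist}, with $\psi=\Im E$. The identity $m_{uv}=m_{vu}$ then becomes \eqref{ernst}.

For \eqref{conf} we must differentiate $\Delta$. The linear system \eqref{adm} applies the row vector $\lambda_j=(1,\alpha_j-z-S_j)$ to the value of the pair at $\alpha_j$, and
\[
\partial_u\lambda_j=\frac{\lambda_j\Theta}{\alpha_j-u},\qquad\Theta=\frac12\begin{pmatrix}0&\varrho\\0&-1\end{pmatrix}.
\]
Let a prime denote $\partial_w$. Since $\lambda_j{\cal F}(\alpha_j)=0$, the residue of ${\cal F}^{-1}$ at $\alpha_j$ is $\chi_j\lambda_j$, where the column $\chi_j$ satisfies ${\cal F}(\alpha_j)\chi_j=0$ and $\lambda_j{\cal F}'(\alpha_j)\chi_j=1$. The pair ${\cal F}(w)\chi_j/(w-\alpha_j)$ has degree at most $1$, and the linear system sends it to the $j$-th unit vector. Jacobi's formula and the residue theorem now give
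\begin{align*}
\frac{\Delta_u}{\Delta}&=\sum_j(\partial_u\lambda_j){\cal F}'(\alpha_j)\chi_j=\sum_j\Res_{w=\alpha_j}\frac{\tr(\Theta{\cal F}'{\cal F}^{-1})}{w-u}\\
&=-\tr(\Theta{\cal F}'{\cal F}^{-1})\big|_{w=u}=\frac{QP_2'-Q_2P'}{2\Pi}=\frac{\bar Q'+P}{2\bar Q},
\end{align*}
where the last step uses \eqref{rel}. By \eqref{Eu} and \eqref{rel} we also have
\[
\frac{f_u}f=-\Re\frac P{\bar Q},\qquad\partial_u\log|R_1R_2R_3R_4|=\frac{\Pi'}{2\Pi}=\Re\frac{Q'}Q-\varrho\frac{|P|^2}{|Q|^2}.
\]
These three formulas yield $(\log|f\Lambda|)_u=\varrho|P|^2/|Q|^2=\varrho|E_u|^2/f^2$, as required.
\end{proof}

The next proposition contains what we need to know about $g$ near $\{s=0\}$ and near infinity.

\begin{proposition}\label{prop:poles}
There are a vector $\eta\in\R^2$ and, for each horizon $\ell$, a vector $\xi_\ell$ such that $\{\xi_\ell,\eta\}$ is a basis of $\R^2$ and the following holds. In each chart,
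\begin{equation}\label{inverse}
\begin{gathered}
\Omega g^{-1}=K_1+K_2+W,\\
K_1=(x_1^2-1)\partial_{x_1}^2+\frac{Z_1(x_1)}{x_1^2-1},\qquad K_2=(1-x_2^2)\partial_{x_2}^2+\frac{Z_2(x_2)}{1-x_2^2},
\end{gathered}
\end{equation}
where $Z_1,Z_2,W$ take values in ${\rm Sym}^2\R^2$, the $Z_i$ are affine functions, and $W$ is analytic on the whole chart. The value of $Z_i$ on a curve $x_i=\pm1$ of the chart is $\eta\otimes\eta$ if the curve lies on an axis, and $-\xi_\ell\otimes\xi_\ell$ if it is the horizon $\ell$. Moreover, on $D_\pm$ and for large $\vartheta$,
\begin{equation}\label{growth}
\Omega\geq\vartheta^2/C,\qquad|W|+\Omega\leq C\vartheta^3,\qquad|\partial_{x_2}W|+|\partial_{x_2}\Omega|\leq C\vartheta^2 .
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{onaxis}, \eqref{onhor} and \eqref{E}, $f\Lambda=-4d^2$ on the axis \eqref{axis}, and $f\Lambda=4(1\pm c)^2$ on the horizons $x=\pm1$. On the other four horizons $f\Lambda>0$ for large $X$, since $E\to1$ by \eqref{E} and Lemma \ref{lem:Delta}. So Lemma \ref{lem:rod} applies on an open part of each of these curves. The functions $\omega$ and $f\Lambda$ are meromorphic along the curve, and hence constant on all of it.

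If $(N,P)$ is admissible at a point, then $(\bar N(-w),-\bar P(-w))$ is admissible at its image under $\iota$, because $\gamma_{5-j}=-\bar\gamma_j$. Thus $\iota$ changes $(e,m,n)$ into $(\bar e,-\bar m,\bar n)$, and it preserves $G$ and $\Lambda$. In particular, {\em the constants are the same on the two axes}. We define $\eta$ and $\xi_\ell$ to be the values of $\sqrt{|f\Lambda|}\,(\partial_2-\omega\partial_1)$ on the axes and on $\ell$, respectively.

We have
\[
\Omega G^{-1}=\frac{{\cal N}}{(x_1^2-1)(1-x_2^2)},\qquad{\cal N}=-L^{-2}\adj(\Omega G).
\]
The matrix ${\cal N}$ is analytic. It equals $(x_1^2-x_2^2)\,\eta\otimes\eta$ on the axes and $-(x_1^2-x_2^2)\,\xi_\ell\otimes\xi_\ell$ on $\ell$. Choose affine functions $Z_i$ with the stated values, taking $Z_1$ constant on $D_\pm$. Then
\begin{equation}\label{numer}
{\cal N}-(1-x_2^2)Z_1-(x_1^2-1)Z_2
\end{equation}
vanishes on every curve $x_i=\pm1$ of the chart. Its quotient $W$ by $(x_1^2-1)(1-x_2^2)$ is therefore analytic, which proves \eqref{inverse}.

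Next, approach an end point of $\ell$ along the curve $x_1^2-1=1-x_2^2$. The identity $\det(\Omega G^{-1})=-\Omega^2/s$ gives in the limit $\det(\eta\otimes\eta-\xi_\ell\otimes\xi_\ell)=-\Omega^2/L^2\neq0$. So $\xi_\ell$ and $\eta$ are independent.

It remains to prove \eqref{growth}. Say that a function on $D_\pm$ has {\em order} $j$ if its $i$-th derivatives are $O(\vartheta^{j-i})$ at infinity, for all $i\geq0$. By \eqref{roots}, $R_2^2$ and $R_3^2$ are quadratic polynomials in $(X,Y)$ with positive definite leading parts. Hence $R_2,R_3$ have order $1$ and their reciprocals have order $-1$. So $\Omega$ has order $2$, and $\Omega\geq\vartheta^2/C$ by Lemma \ref{lem:Delta}.

Now count degrees in the variables $(X,Y,R_2,R_3)$, so that $S_j$, $z$ and $s$ have degrees $1$, $2$ and $4$. In terms of $\hat N=N-zP$, the conditions \eqref{adm} read $\hat N(\alpha_j)=(S_j-\alpha_j)P(\alpha_j)$. Moving the terms in $w^2$ to one side gives a $4\times4$ system with two constant columns and two columns of degree $1$. Its inhomogeneous term has degree $0$ for $\Phi$ and at most $2$ for $\Psi$. By Cramer's rule,
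\begin{equation}\label{degrees}
\deg\Delta e\leq1,\quad\deg\Delta(m-ze)\leq2,\quad\deg\Delta l\leq3,\quad\deg\Delta(n-zl)\leq4 .
\end{equation}
Thus the entries of $|\Delta|^2G$ have degree at most $8$, and \eqref{numer} has order $6$.

If a function of order $j$ vanishes on one of the lines $X=1$, $Y=\pm1$, then its quotient by the affine equation of the line has order $j-1$. Within distance $\vartheta/10$ of the line this follows from Taylor's integral formula along perpendicular segments, and elsewhere it follows from the Leibniz rule. Applying this three times, we find that $(X+1)W$ has order $3$. Since $X\geq1$, \eqref{growth} follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

We first construct $M$, and then prove two lemmas, on its geodesics and on its spheres.

Let $\mathbb G=\R^2/2\pi\mathbb Z\eta\cong\R\times U(1)$. Near an axis, define an analytic coordinate $q\geq0$ by $|y|=\cos\sqrt q$ in $D_0$ and by $X=\cosh\sqrt q$ in $D_\pm$. Near a horizon, define an analytic coordinate $h$, of either sign, by $|x|=\cosh\sqrt h$ in $D_0$ and by $|Y|=\cos\sqrt h$ in $D_\pm$. Write $\theta=T\xi+\varphi\eta$, where $\xi=\xi_\ell$ near $\ell$, and elsewhere $\xi$ is any vector independent of $\eta$. Introduce Cartesian and Kruskal coordinates
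\begin{equation}\label{kruskal}
\zeta_1+i\zeta_2=\sqrt q\,e^{i\varphi},\qquad(U,V)=\sqrt{|h|}\,(\pm e^T,\pm e^{-T}),\quad UV=h .
\end{equation}
In these coordinates $\eta=\zeta_1\partial_{\zeta_2}-\zeta_2\partial_{\zeta_1}$ and $\xi=U\partial_U-V\partial_V$. By Proposition \ref{prop:poles}, the tensor $K_i$ which has a pole on the axis or on the horizon equals, respectively,
\begin{equation}\label{flat}
4q\,\partial_q^2+\frac{\eta\otimes\eta}q=\partial_{\zeta_1}^2+\partial_{\zeta_2}^2,\qquad4h\,\partial_h^2-\frac{\xi\otimes\xi}h=4\,\partial_U\partial_V,
\end{equation}
up to products of Killing fields with coefficients analytic in $q$ or $h$. Hence $K_1$, $K_2$, $W$ and $g^{-1}$ all extend analytically across $\zeta=0$ and $UV=0$, including the points where both equations hold. The volume element of \eqref{metric2} is $L\Omega\,dx_1dx_2d\theta^1d\theta^2$. It extends to a nowhere vanishing analytic density, since $|dq\,d\varphi|=2|d\zeta_1d\zeta_2|$ and $|dh\,dT|=|dU\,dV|$. So $g$ itself extends as a non-degenerate analytic metric.

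We thus obtain two kinds of analytic Ricci-flat manifolds with an isometric action of $\mathbb G$.
\begin{itemize}
\item[(a)] For each region of $D$ there is a {\em block}. It is the product of the region with $\mathbb G$, with the $\eta$-circles over the axes collapsed to points.
\item[(b)] For each horizon $\ell$ there is a {\em patch} $\{|UV|<h_0\}\times S_\ell$. Here $S_\ell$ is $\ell\times S^1$ with the circles over the end points of $\ell$ collapsed. It is a sphere for the horizons $x=\pm1$ and a plane for the others. We take $h_0$ so small that the strips $\{|h|<h_0\}\subset D$ are defined and pairwise disjoint.
\end{itemize}
By \eqref{kruskal}, each of the four open quadrants of a patch is equivariantly isometric to the part of an adjacent block which lies over the strip.

Start with one block. For each horizon bounding its region, attach a new copy of the corresponding patch along one quadrant. Attach a new copy of the appropriate block to each free quadrant, then new patches at the free horizons of these blocks, and so on. Let $M$ be the resulting countable tree of blocks and patches, and let $\pi:M\to D$ be the projection.

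The regions and the strips form an open cover of $D$, and the preimage of each of them is a disjoint union of blocks or of patches. So $M$ is Hausdorff. Blocks and patches are simply connected, because each region meets an axis. By van Kampen's theorem $M$ is simply connected. The metric is Lorentzian where $s>0$, hence everywhere, and we may fix a time orientation. Thus $(M,g)$ is an analytic Ricci-flat spacetime on which $\mathbb G$ acts by isometries.

\begin{lemma}\label{lem:complete}
$(M,g)$ is geodesically complete.
\end{lemma}
\begin{proof}
Let $\Gamma:[0,\lambda_*)\to M$ be an affinely parametrized geodesic with $\lambda_*<\infty$. We show that it extends beyond $\lambda_*$. Put $\epsilon=g(\dot\Gamma,\dot\Gamma)$ and $p=g(\dot\Gamma,\cdot)$. The values of $p$ on the Killing fields are constant. Over each chart, let
\[
J_i=K_i(p,p),\qquad F=W(p,p)-\epsilon\Omega,
\]
so that $F$ is a fixed function of $(x_1,x_2)$. Let a prime now denote $\Omega\,d/d\lambda$. With this parametrization, $\Gamma$ is a zero-energy trajectory of the Hamiltonian $\frac12(J_1+J_2+F)$. Therefore
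\begin{equation}\label{geod}
\begin{gathered}
J_1+J_2+F=0,\qquad J_2'=-x_2'\,\partial_{x_2}F,\\
(x_1')^2=(x_1^2-1)J_1-Z_1(p,p),\qquad(x_2')^2=(1-x_2^2)J_2-Z_2(p,p).
\end{gathered}
\end{equation}
These follow from Hamilton's equations where $s\neq0$. As the $K_i$ are analytic tensors, they are identities between continuous functions on the tangent bundle. Hence they also hold for geodesics which meet, or lie in, an axis or a horizon.

We claim that there are a chart and a sequence $\lambda_n\to\lambda_*$ such that $\pi(\Gamma(\lambda_n))$ converges in the chart and $J_1(\lambda_n),J_2(\lambda_n)$ are bounded.

Fix $x_0\in(1,a)$. Suppose first that $\pi\circ\Gamma$ meets the compact set $\{|x|=x_0\}\subset D_0$ at parameters tending to $\lambda_*$. On this set $J_1$ is bounded below, $J_2\geq0$, and $J_1+J_2=-F$ is bounded. The claim follows in this case.

Otherwise $\pi\circ\Gamma$ eventually stays in one of the sets $\{|x|\leq x_0\}$, $\{x\geq x_0\}$, $\{x\leq-x_0\}$. Each of them lies in one chart and is closed in its coordinate plane, so \eqref{growth} holds on all of it after enlarging $C$. Put $j=(1+J_2^2)^{1/4}$. From \eqref{geod} and \eqref{growth},
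\[
|x_2'|\leq C\vartheta j,\qquad|x_1'|\leq C\vartheta(j+\vartheta^{3/2}),\qquad|J_2'|\leq C\vartheta^3j .
\]
Dividing by $\Omega\geq\vartheta^2/C$, we obtain
\[
\Big|\frac{d\vartheta^2}{d\lambda}\Big|\leq C(j+\vartheta^{3/2}),\qquad\Big|\frac{dj}{d\lambda}\Big|\leq\frac{|J_2'|}{2j\Omega}\leq C\vartheta .
\]
By Gronwall's inequality, $\vartheta^2+j$ stays bounded as $\lambda\to\lambda_*$. This proves the claim.

For large $n$, the points $\Gamma(\lambda_n)$ lie in copies of one and the same block or patch, which we identify with a fixed model. We use a patch if the limit point lies on a horizon. We show that elements of $\mathbb G$ move the covectors $p(\lambda_n)$ into a compact subset of the cotangent bundle of the model. For each $i\in\{1,2\}$ there are three cases.
\begin{itemize}
\item If the limit of $x_i$ is not $\pm1$, then $p(\partial_{x_i})$ is bounded, because $J_i$ is.
\item If the limit of $x_i$ corresponds to an axis, then $p(\partial_{\zeta_1})$ and $p(\partial_{\zeta_2})$ are bounded by \eqref{flat}.
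\item If it corresponds to a horizon, then $p_Up_V$ is bounded by \eqref{flat}. So are $UV=h$, $Up_U-Vp_V=p(\xi)$ and, by \eqref{geod}, $2(Up_U+Vp_V)=h'$. Thus the product $(|U|+|p_V|)(|V|+|p_U|)$ is bounded. The flow of $\xi$ multiplies its two factors by $e^T$ and $e^{-T}$, so we can use it to make both factors bounded.
\end{itemize}
If the third case does not occur, we use the flow of $\xi$ to set $T=0$. The coordinate $\varphi$ is periodic, and any remaining components of $p$ are conserved. This gives the desired compactness.

Geodesics with initial data in a compact set exist for a uniform positive time. So $\Gamma$ can be continued by a fixed amount past each $\lambda_n$, and hence beyond $\lambda_*$.
\end{proof}

From now on $\ell$ is the horizon $x=1$, and $\xi=\xi_\ell$. The spheres $\{x,T\text{ constant}\}$ have area element ${\cal A}\,dy\,d\varphi$, where
\[
{\cal A}^2=\frac{\Omega\,G(\eta,\eta)}{1-y^2}.
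\]
The right-hand side is analytic on $D_0$, since $G\eta=0$ on the axes.

\begin{lemma}\label{lem:trapped}
On $\ell$ we have ${\cal A}>0$ and $\partial_x\log{\cal A}\geq c^2$. The Komar angular momentum of $S_\ell$ is not zero.
\end{lemma}
\begin{proof}
Let $\omega_0$ be the value of $\omega$ on $\ell$. Put $\hat\xi=\partial_2-\omega_0\partial_1$, and let $\hat\eta$ be the multiple of $\eta$ which has the form $\partial_1+\kappa\hat\xi$. The basis $(\hat\eta,\hat\xi)$ has determinant $1$, so Lemma \ref{lem:rod} applies in this basis too. We mark the corresponding quantities with a hat. Then
\[
\hat k=G(\hat\eta,\hat\xi)=f(\omega-\omega_0)+\kappa\Big(f(\omega-\omega_0)^2-\frac sf\Big).
\]
On $\ell$, where $z=y$, it follows that $\hat f=f$ and $\hat\psi_y=2f\hat k_s=\psi_y-2\kappa$. In particular, ${\cal A}^2$ is there a positive multiple of $f\Lambda=4(1+c)^2$.

The function $\hat k$ vanishes on $\ell$ and on the axes, so $\hat k/s$ is analytic near $\ell$. Since $f=0$ at the end points of $\ell$, $\hat\psi_y$ vanishes at $y=\pm1$. This determines $\kappa$. Put $\tau=d/(1+c)$ and $r=(1-y^2)/b^2$. By \eqref{onhor} and \eqref{E}, on $\ell$ we have
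\[
E=\frac r{1+r-i\tau y},\qquad f=\frac{r(1+r)}{|1+r-i\tau y|^2},\qquad E_y=\frac{-2y+i\tau(1+y^2)}{b^2(1+r-i\tau y)^2}.
\]
Thus $\psi_y(\pm1)=-d/b^2$, and $\hat E_y=E_y+id/b^2$. The Komar angular momentum is a non-zero multiple of $\hat\psi(1)-\hat\psi(-1)=2d/b^2$, which proves the last assertion.

On $\ell$ we also have $\partial_x=2(1-y^2)\partial_s+y\partial_z$, and $\Omega=(x^2-y^2)\Lambda$ in $D_0$. So Lemma \ref{lem:rod} gives, for $|y|<1$,
\begin{equation}\label{expansion}
\partial_x\log{\cal A}=\frac{1-\sigma^2}{1-y^2},\qquad\sigma=\frac{(1-y^2)|\hat E_y|}{2f}.
\end{equation}
Using $d\tau=1-c$, we compute that $\sigma=|\sigma_1+i\sigma_2|/(1+r)$, where
\begin{align*}
\sigma_1&=-y\big(c-(1-c)r\big),\\
\sigma_2&=\tfrac12\big[\tau(1+cy^2)+d(1+r)^2\big]=d(1+r)-\tfrac12\tau r\big(cb^2-(1+c)r\big).
\end{align*}
By \eqref{param}, $0\leq r\leq c<1/2$ and $cb^2\geq1$. Hence $|\sigma_1|\leq c|y|$ and $0<\sigma_2\leq d(1+r)$. Therefore
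\[
\sigma^2\leq c^2y^2+d^2=1-c^2(1-y^2),
\]
and \eqref{expansion} gives $\partial_x\log{\cal A}\geq c^2$. By continuity this holds at $y=\pm1$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assertion (i) holds by construction, and (ii) is Lemma \ref{lem:complete}.

Fix a patch over $\ell$. By \eqref{inverse} and \eqref{flat}, the hypersurfaces $U=0$ and $V=0$ are null, and $\xi$ is normal to them. They form a bifurcate Killing horizon with bifurcation sphere $S_\ell$, whose angular momentum is non-zero by Lemma \ref{lem:trapped}. Let ${\cal E}$ be the block attached to one of the quadrants with $UV>0$. Its orbits are timelike, since $s>0$ off the axes, and $f<0$ on them.

In the two blocks attached to the quadrants with $UV<0$ we have $|x|<1$, so $\nabla x$ is timelike. The isometry $(U,V)\mapsto(-U,-V)$ of the patch exchanges these quadrants and reverses the time orientation. Hence in one of the two blocks, which we call ${\cal B}$, the function $x$ decreases strictly along future-directed causal curves. Such a curve can enter ${\cal B}$ only through $x=1$, and can leave it only through $x=-1$.

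Since $M$ is a tree of blocks and patches, these two parts of $\partial{\cal B}$ lie in different components of $M\setminus{\cal B}$, and ${\cal E}$ lies in the same component as the first. So a future-directed causal curve which leaves ${\cal B}$ never returns to ${\cal B}$ and never reaches ${\cal E}$. Thus $J^+({\cal B})\cap{\cal E}=\emptyset$. The open set $I^-({\cal E})$ contains ${\cal E}$ and misses $\overline{\cal B}$, and so $\overline{\cal E}\cap\overline{\cal B}\subset\partial I^-({\cal E})$. This proves (iii).

By Lemma \ref{lem:trapped}, we can choose $x_*<1$ such that $\partial_x\log{\cal A}>0$ on the segment $\{x=x_*\}$. Let
\[
\Sigma={\cal B}\cap\{x=x_*\}\cong\R\times S^2 .
\]
This hypersurface is spacelike and closed in $M$, and it is acausal by the previous paragraph. It is foliated by the spheres of constant $T$.

Away from the poles, the normal space of such a sphere is spanned by the timelike vector $\partial_x$ and the normal part of $\xi$, which are orthogonal. The expansion along the normal part of $\xi$ is zero. Indeed, $\xi$ is a Killing field, and its tangential part is a function of $y$ times $\eta$, which is divergence-free on the sphere. The expansion along the future-directed normal $-\partial_x$ is $-\partial_x\log{\cal A}<0$. So the two future null normals $-\partial_x\pm\mathbf n$, with $\mathbf n\perp\partial_x$, both have expansion $-\partial_x\log{\cal A}$. By continuity this is also true at the poles, and (iv) follows.
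\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We show that ${\cal B}$ is the maximal globally hyperbolic development \cite{CBG} of the data induced on $\Sigma$. The group $\mathbb G$ acts cocompactly on each slab ${\cal B}\cap\{|x|\leq1-\varepsilon\}$. So $\Sigma$ is complete, and causal curves in a slab have bounded length for an invariant Riemannian metric. Hence $\Sigma$ is a Cauchy hypersurface of ${\cal B}$.

Near either horizon of ${\cal B}$, the corresponding generator $\xi$ satisfies $G(\xi,\xi)\leq C|h|$. Curves with $y,\varphi$ constant and $|dT/dh|\leq1/(C|h|)$ are therefore causal, if $C$ is large. Since $\int dh/|h|$ diverges, the diameter of the set of points of $\Sigma$ causally related to a point $o\in{\cal B}$ tends to infinity as $|x(o)|\to1$.

Suppose that $o_n\in{\cal B}$ converges in the maximal development. By global hyperbolicity, the points of $\Sigma$ causally related to the $o_n$ lie in a fixed compact set. So the $o_n$ stay in a slab, and their projections to $\Sigma$ along $\partial_x$ stay in a compact set. The limit therefore lies in ${\cal B}$. Being open and closed in the maximal development, ${\cal B}$ is all of it, and $(M,g)$ is the required extension.
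\end{proof}

Let us finally locate the failure of chronology. Along the half-line $Y=0$ in $D_+$ or in $D_-$ we have $z=0$. As $X\to\infty$, $f\to1$ by \eqref{E}, $k$ stays bounded by \eqref{degrees} and Lemma \ref{lem:Delta}, and $s\to\infty$. Writing $\eta=2d(\partial_2-\omega_1\partial_1)$, we get
\[
G(\eta,\eta)=4d^2\Big(f(\omega-\omega_1)^2-\frac sf\Big)\longrightarrow-\infty .
\]
So the closed orbits of $\eta$ become timelike far from the black hole, both outside it and beyond its inner horizon. In the Kerr spacetime the timelike axial orbits project to a bounded part of the orbit space, adjacent to the ring. Here they extend to infinity, and there is no ring. We do not know whether a geodesically complete vacuum black hole in dimension $4$ can have a globally hyperbolic, or an asymptotically flat, exterior.

\end{document}
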